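\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\imT}{im_T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\weakc}{\rightharpoonup}
\newcommand{\weakcs}{\overset{*}{\rightharpoonup}}

\begin{document}

\title{A short proof of the lower bound for the void coalescence load in nonlinearly elastic solids}
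\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incompressible elastic disk containing $n$ microvoids of radius $\eps$ is stretched at its boundary. Ca\~nulef-Aguilar \& Henao proved that, under a geometric condition on the load, some invertible deformation opens round cavities of prescribed areas at prescribed sites, and that the cavities of the minimizers of the Dirichlet energy become round as $\eps\to0$. From this they deduced a lower bound for the coalescence load. Their proof requires Schauder estimates for the Neumann problem that are uniform over a family of perforated domains, together with the compactness arguments of Henao \& Serfaty. Here their three main theorems are proved without either ingredient. The deformation is the flow of a velocity field given in closed form, and the shape of the cavities of the minimizers is read from the Fourier series of the limit map on small circles.
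\end{abstract}

\section{Introduction}

\subsection{Cavitation and round cavities}

Under strong triaxial tension, microscopic voids in a rubber-like solid grow abruptly into visible cavities. Gent \& Lindley \cite{GeLi59} documented the phenomenon, and Ball \cite{Ball82} analysed it by means of the incompressible radial maps, which in the plane read
\begin{equation}\label{eq:Ball}
 x\mapsto \sqrt{L^2+|x|^2}\,\frac{x}{|x|}.
\end{equation}
Existence theories that assume no symmetry were developed by M\"uller \& Spector \cite{MuSp95} and Sivaloganathan \& Spector \cite{SiSp00}. Henao \& Serfaty \cite{HeSe13} showed that enlarging planar voids of radius $\eps$ to areas $v_1,\dots,v_n$ takes a Dirichlet energy of at least $(\sum v_i)|\log\eps|-C$, and that distorted cavities cost more. Round cavities, however, need room, and an incompressible body cannot always provide it. One is led to ask:
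\begin{center}
\emph{For which loads can all the cavities be round?}
\end{center}

Ca\~nulef-Aguilar \& Henao \cite{CH19} (see also the thesis \cite{Ca17}) call a load \emph{attainable} if $n$ disks can grow from the cavitation sites to the required areas without touching each other or the expanding outer boundary, while the area left between them stays constant. Their first main result is that \emph{every attainable load is realized by an incompressible and invertible deformation with round cavities and energy at most $(\sum v_i)|\log\eps|+C$}. This is \cite[Thm.~6.2]{CH19}, and Theorem \ref{th:round} below.

\subsection{Void coalescence}

Cavities are observed to elongate before they merge. A load under which the minimizers have round cavities is therefore regarded as lying below the coalescence load. The other two main results of Ca\~nulef-Aguilar \& Henao \cite[Thms.~7.1 and 7.2]{CH19} say that attainable loads have this property in the limit $\eps\to0$, and give an explicit range of such boundary stretches. They are Theorems \ref{th:main} and \ref{th:load} below.

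To pass from the energy bound to the shape of the cavities, \cite{CH19} appeals to the arguments of \cite[Thm.~1.9]{HeSe13}. That theorem concerns two cavities whose sites may approach each other, and it rests on a ball construction and on the quantitative isoperimetric inequality of \cite{FuMaPr08}. For fixed sites we give a direct proof, valid for every $n$ (Proposition \ref{pr:compact}). We keep the basic idea of \cite{HeSe13}, which has antecedents in \cite{BBH94,SiSp10}: an isoperimetric inequality on concentric circles accounts for all of the divergent energy. The only isoperimetric information needed is Hurwitz's Fourier computation \cite{Hu01}.

\subsection{An explicit flow}

Most of \cite{CH19} is devoted to constructing the deformation. A neighbourhood of each site is excised, and the rest of the body is moved by the flow method of Dacorogna \& Moser \cite{DaMo90}. The velocity comes from two coupled Neumann problems in a moving domain. One must then control how the Poincar\'e, trace and Schauder constants depend on that domain, which occupies \cite[Sect.~5]{CH19} and the companion paper \cite{CH19b}.

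We also use a flow, but \emph{no boundary value problem has to be solved}. Put a point source at the center of each growing disk. Near one of the disks, the resulting field differs from the velocity of the radial motion \eqref{eq:Ball} by a field with an elementary stream function. The same is true near the outer boundary, precisely because area is conserved. Cutting off these stream functions gives the velocity \eqref{eq:W}. Its flow is defined on the whole punctured plane and is exactly radial near the sites. So there is nothing to excise or to glue, and the invertibility condition follows from the Jordan curve theorem.

Cutting off a stream function is a familiar device in fluid mechanics (see, e.g., \cite{Ta03,ACM19}), and in \cite{CH19} it serves to translate the holes. The observation made here is that, combined with point sources, it also makes them grow.

The construction (Sections \ref{se:flow} and \ref{se:round}) relies only on the basic theory of ordinary differential equations and on the Jordan curve theorem. The study of minimizers (Section \ref{se:min}) uses, in addition, standard facts about Sobolev maps. No result of \cite{CH19} or \cite{HeSe13} is assumed.

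\section{Notation and preliminaries}

\subsection{General notation}

We identify $\R^2$ with $\mathbb C$, and write $b\wedge c:=b_1c_2-b_2c_1$ and $D^\perp\psi:=(\partial_2\psi,-\partial_1\psi)$. A dot above a function means $\mathrm d/\mathrm dt$. Throughout, $a_1,\dots,a_n$ are distinct points of $\B:=B_{R_0}(0)$, and
\[
 \B_\eps:=\B\setminus\bigcup_{i=1}^n\overline B_\eps(a_i),\qquad \eps\ge0,
\]
where $\overline B_0(a):=\{a\}$. We fix $\rho\in(0,1)$ such that the disks $\overline B_\rho(a_i)$ are disjoint and contained in $\B$. A cavity is called a disk if it lies between an open disk and its closure.

\subsection{Maps with positive Jacobian}

The following classical result goes back to Vodop'yanov \& Gol'dshtein \cite{VG76}; see \cite[Ch.~5]{FoGa95} or \cite[Chs.~2 and 4]{HeKo14}.

\begin{proposition}\label{pr:VG}
Let $E\subset\R^2$ be open and let $w\in H^1_\loc(E,\R^2)$ satisfy $\det Dw>0$ a.e. Then $w$ has a continuous representative. It satisfies $|w(F)|\le\int_F\det Dw$ for all Borel sets $F\subset E$ and, with an absolute constant $C$,
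\[
 \big(\diam w(B_r(x))\big)^2\le\frac{C}{\log(R/r)}\int_{B_R(x)}|Dw|^2
 \qquad\text{if } r<R,\ \overline B_R(x)\subset E.
\]
\end{proposition}

We always work with this representative.

\subsection{Topological image and condition INV}

Let $E$ be open and $w:E\to\R^2$ continuous. If $\partial B_r(x)\subset E$, the \emph{topological image} $\imT(w,B_r(x))$ is the open set of points, not on the curve $w|_{\partial B_r(x)}$, about which this curve has nonzero winding number. The circle may surround holes of $E$.

\begin{defin}[\cite{MuSp95}]
The map $w$ satisfies \emph{condition INV} if, for every $x$ and a.e.\ $r$ with $\partial B_r(x)\subset E$, it sends almost every point of $E\cap B_r(x)$ into $\imT(w,B_r(x))$, and almost every point of $E\setminus B_r(x)$ into the complement of that set.
\end{defin}

For $E=\B_\eps$, write $T_i(w,r):=\imT(w,B_r(a_i))$. Condition INV makes these sets increase with $r$:
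\begin{equation}\label{eq:nested}
 T_i(w,s)\subset T_i(w,r)\qquad\text{for }\eps<s<r\le\rho.
\end{equation}
Indeed, a point $y\in T_i(w,s)$ belongs to $T_i(w,s')$ for some $s'<s$ at which INV holds. By continuity, $w$ omits the open set $T_i(w,s')$ everywhere outside $\overline B_{s'}(a_i)$. Hence the winding number about $y$ does not change between the radii $s$ and $r$.

The \emph{$i$-th cavity} is the intersection of this increasing family,
\[
 K_i(w):=\bigcap_{\eps<r\le\rho}T_i(w,r).
\]
It is not affected by the choice of $\rho$, or by discarding a null set of radii. In \cite{CH19} it is denoted by $\imT(w,B_\eps(a_i))$ when $\eps>0$ and by $\imT(w,a_i)$ when $\eps=0$.

\subsection{Distributional Jacobian}

If $|w||Dw|\in L^1_\loc(E)$, one sets
\[
 \langle\Det Dw,\phi\rangle:=-\frac12\int_E w\cdot(\cof Dw)D\phi\dd x,\qquad\phi\in C_c^\infty(E).
\]
For $w\in H^1_\loc$, smooth approximation gives $\Det Dw=(\det Dw)\mathcal L^2$, where $\mathcal L^2$ is Lebesgue measure.

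\subsection{The cost of distortion}

For a closed curve $\gamma\in H^1(\R/2\pi\mathbb Z,\mathbb C)$, define the signed area and the deficit by
\[
 A(\gamma):=\frac12\int_0^{2\pi}\gamma\wedge\gamma'\dd\theta,\qquad
 Q(\gamma):=\frac12\int_0^{2\pi}|\gamma'|^2\dd\theta-A(\gamma).
\]
The next lemma is Hurwitz's proof of the isoperimetric inequality \cite{Hu01} with the remainder kept (compare \cite{Fu86}).

\begin{lem}\label{le:Hurwitz}
One has $Q(\gamma)\ge0$, and there are $c_0,c_1\in\mathbb C$ such that
\[
 \sup_\theta|\gamma(\theta)-c_0-c_1e^{\ii\theta}|^2\le Q(\gamma),\qquad
 \big|A(\gamma)-\pi|c_1|^2\big|\le Q(\gamma).
\]
\end{lem}

\begin{proof}
If $\gamma=\sum c_ke^{\ii k\theta}$, then $A=\pi\sum k|c_k|^2$ and $Q=\pi\sum k(k-1)|c_k|^2\ge0$. The first estimate follows from the Cauchy--Schwarz inequality, since $\sum_{k\ne0,1}\frac1{k(k-1)}=2<\pi$. The second holds because $|k|\le k(k-1)$ for $k\neq1$.
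\end{proof}

\section{Attainable cavitation configurations}

\begin{defin}[{\cite[Def.~3.1]{CH19}}]\label{de:attainable}
Let $v_1,\dots,v_n>0$, and define $\lambda>1$ by $\sum v_i=(\lambda^2-1)\pi R_0^2$. The configuration $\big((a_i)_{i=1}^n,(v_i)_{i=1}^n\big)$ is \emph{attainable} if there are centers $z_i:[1,\lambda]\to\R^2$ and radii $L_i:[1,\lambda]\to[0,\infty)$ such that
\begin{enumerate}[(i)]
 \item $z_i$ and $L_i^2$ are of class $C^1$;
 \item $z_i(1)=a_i$, $L_i(1)=0$ and $\pi L_i(\lambda)^2=v_i$;
 \item $\sum_i L_i(t)^2=(t^2-1)R_0^2$ for every $t$;
 \item for every $t$, the disks $\overline B_{L_i(t)}(z_i(t))$ are pairwise disjoint and lie in $t\B$.
\end{enumerate}
\end{defin}

The coalescence bound will come from the following example, taken from \cite[Sect.~3]{CH19}.

\begin{lem}\label{le:example}
Let $\overline B_{d_i}(a_i)\subset\B$ be disjoint disks of positive radii, and put $\sigma:=\sum d_i^2/R_0^2$. If $1<\lambda\le(1-\sigma)^{-1/2}$, the configuration with areas $(\lambda^2-1)\pi d_i^2/\sigma$ is attainable.
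\end{lem}

\begin{proof}
Take $z_i(t)=ta_i$ and $L_i(t)^2=(t^2-1)d_i^2/\sigma$. Conditions (i)--(iii) are clear. Since $t^2-1\le\sigma t^2$, the $i$-th disk is contained in $t\overline B_{d_i}(a_i)$, which gives (iv).
\end{proof}

\section{The velocity field and its flow}\label{se:flow}

Fix an evolution as in Definition \ref{de:attainable}, and put $m_i:=L_i^2$. The outer boundary is given the index $0$:
\[
 a_0=z_0:=0,\qquad m_0(t):=(t^2-1)R_0^2=\sum_{j=1}^n m_j(t).
\]
We look for an incompressible motion of the domains
\[
 E(t):=\R^2\setminus\bigcup_{i=1}^n\overline B_{L_i(t)}(z_i(t)),\qquad E(1)=\R^2\setminus\{a_1,\dots,a_n\},
\]
which near the $i$-th circle, $0\le i\le n$, is the radial motion
\begin{equation}\label{eq:fi}
 f_i(x,t):=z_i(t)+\sqrt{m_i(t)+|x-a_i|^2}\;\frac{x-a_i}{|x-a_i|}.
\end{equation}

\subsection{Definition of the field}

The curves $t\mapsto f_i(x,t)$ are trajectories of the field $\dot z_i+S_i$, where
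\[
 S_i(y,t):=\frac{\dot m_i}{2}\,\frac{y-z_i}{|y-z_i|^2}
\]
is a point source, divergence-free for $y\ne z_i$. Along these curves the function $s_i(y,t)$ is constant, where
\[
 s_0:=t^2R_0^2-|y|^2,\qquad s_i:=|y-z_i|^2-m_i\quad(1\le i\le n).
\]
By (iv) and the compactness of $[1,\lambda]$, there is $\kappa\in(0,R_0^2/3)$ such that the sets
\[
 N_i(t):=\{y: s_i(y,t)<3\kappa\},\qquad 0\le i\le n,
\]
are pairwise disjoint for every $t$. For $i\ge1$, $N_i(t)$ is a disk centered at $z_i$, while $N_0(t)$ is the exterior of a disk centered at the origin.

On $N_i(t)$ define the stream function $\psi_i$ by
\begin{align*}
 \psi_0&:=-\sum_{j=1}^n\frac{\dot m_j}{2}\Arg\frac{y-z_j}{y},\\
 \psi_i&:=\dot z_i\wedge y-\sum_{j\ne0,i}\frac{\dot m_j}{2}\Arg\frac{y-z_j}{z_i-z_j}\qquad(1\le i\le n).
\end{align*}
Because $z_j\notin N_i(t)$, we have $|z_j|<|y|$ in the first line and $|y-z_i|<|z_j-z_i|$ in the second. So all the complex quotients lie in $B_1(1)$, where the principal argument $\Arg$ is smooth. Let $P:=S_1+\dots+S_n$. The identities
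\[
 D^\perp\arg(y-z)=\frac{y-z}{|y-z|^2},\qquad D^\perp(b\wedge y)=b,\qquad \sum_{j=1}^n\dot m_j=\dot m_0
\]
give
\begin{equation}\label{eq:psi}
 P+D^\perp\psi_i=\dot z_i+S_i\qquad\text{in }N_i(t)\cap E(t),\quad 0\le i\le n.
\end{equation}

Choose $\eta\in C^\infty(\R)$ equal to $1$ on $(-\infty,\kappa]$ and to $0$ on $[2\kappa,\infty)$. The velocity field is
\begin{equation}\label{eq:W}
 W:=P+D^\perp\sum_{i=0}^n\eta(s_i)\,\psi_i,
\end{equation}
each product being extended by zero outside $N_i(t)$. On the set $G:=\{(y,t):1\le t\le\lambda,\ y\in E(t)\}$, the field $W$ is divergence-free, and it is continuous together with all its $y$-derivatives. By \eqref{eq:psi},
\begin{equation}\label{eq:local}
 W=\dot z_i+S_i\qquad\text{at the points of $G$ where } s_i<\kappa.
\end{equation}

\subsection{The flow}

\begin{proposition}\label{pr:flow}
There is a $C^\infty$ diffeomorphism $u:E(1)\to E(\lambda)$ with $\det Du\equiv1$ such that
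\[
 u(x)=f_0(x,\lambda)\ \text{ if }|x|^2>R_0^2-\kappa,\qquad
 u(x)=f_i(x,\lambda)\ \text{ if }0<|x-a_i|^2<\kappa,\ i\ge1.
\]
\end{proposition}

\begin{proof}
Consider the equation $\dot y=W(y,t)$ in $G$. For $0\le i\le n$, the map $f_i(\cdot,t)$ sends $E(1)\cap\{s_i(\cdot,1)<\kappa\}$ onto $E(t)\cap\{s_i(\cdot,t)<\kappa\}$. By \eqref{eq:local}, every point of $G$ with $s_i<\kappa$ therefore lies on an explicit solution $t\mapsto f_i(x,t)$, defined on all of $[1,\lambda]$. By uniqueness, any other solution stays in
\[
 \{(y,t):\ 1\le t\le\lambda,\ s_i(y,t)\ge\kappa\text{ for } 0\le i\le n\}.
\]
This is a compact subset of $G$, so such a solution also extends, forwards and backwards, to all of $[1,\lambda]$.

Hence $u:y(1)\mapsto y(\lambda)$ is a bijection from $E(1)$ onto $E(\lambda)$, of the stated form near the sites and the outer boundary. It is a diffeomorphism by smooth dependence on the initial point, and $\det Du\equiv1$ by Liouville's formula.
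\end{proof}

\section{Existence of deformations with round cavities}\label{se:round}

\begin{mainthm}\label{th:round}
Let $\big((a_i)_{i=1}^n,(v_i)_{i=1}^n\big)$ be attainable, with $\sum v_i=(\lambda^2-1)\pi R_0^2$. Then there is $u\in\bigcap_{1\le p<2}W^{1,p}(\B,\R^2)\cap H^1_\loc(\B_0,\R^2)$ such that
\begin{itemize}
 \item $u$ satisfies INV, $u(x)=\lambda x$ on $\partial\B$, and $\det Du=1$ in $\B_0$;
 \item each cavity $K_i(u)$ is a disk of area $v_i$, and $|K_i(u|_{\B_\eps})|=v_i+\pi\eps^2$ for all small $\eps$;
 \item for a constant $C$ that depends only on $R_0$ and the configuration,
 \begin{equation}\label{eq:upper}
  \int_{\B_\eps}\frac{|Du|^2}{2}\dd x\le C+\Big(\sum_{i=1}^n v_i\Big)|\log\eps|\qquad\text{for all }\eps>0.
 \end{equation}
\end{itemize}
\end{mainthm}

\begin{proof}
Take the map $u$ of Proposition \ref{pr:flow}. On $\partial\B$ it equals $f_0(x,\lambda)=\lambda x$. Near $a_i$ it is given by
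\[
 u(a_i+re^{\ii\theta})=z_i(\lambda)+\sqrt{v_i/\pi+r^2}\;e^{\ii\theta}.
\]
For small $r$, then, $T_i(u,r)$ is the open disk of center $z_i(\lambda)$ and area $v_i+\pi r^2$, and
\[
 |Du|^2=\frac{r^2}{v_i/\pi+r^2}+\frac{v_i/\pi+r^2}{r^2}\le2+\frac{v_i}{\pi r^2}.
\]
Since $u$ is bounded on $\B_0$ and smooth on $\overline\B\setminus\{a_1,\dots,a_n\}$, integration gives the Sobolev regularity and \eqref{eq:upper}.

To check INV, let $\Gamma$ be any circle in $E(1)$. Then $u(\Gamma)$ is a Jordan curve, and the topological image is its interior. Each of the two components of $E(1)\setminus\Gamma$ is mapped into a single component of $\R^2\setminus u(\Gamma)$. The outer one has unbounded image, so it goes to the exterior. The set $u(E(1))$ is an open neighbourhood of $u(\Gamma)$ and thus meets the interior, so the inner one goes to the interior. This proves INV. The assertions about the cavities now follow from \eqref{eq:nested} and the description of $T_i(u,r)$ for small $r$.
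\end{proof}

\section{Roundness of the cavities of the minimizers}\label{se:min}

Fix $\lambda>1$ and put $V:=(\lambda^2-1)\pi R_0^2$. Let $\mathcal D_\eps$ be the set of maps $w\in H^1(\B_\eps,\R^2)$ that satisfy $\det Dw=1$ a.e., condition INV, and $w(x)=\lambda x$ on $\partial\B$. In this section $\eps$ runs through an arbitrary sequence tending to zero.

\subsection{Sequences in the lowest energy regime}

Denote by $A_i(w,r)$ and $Q_i(w,r)$ the signed area and the deficit of the curve $\theta\mapsto w(a_i+re^{\ii\theta})$. For an $H^1$ map they are defined for a.e.\ $r$.

\begin{lem}\label{le:lower}
Let $0<\delta<\rho$, and let $w\in H^1(\B_\delta,\R^2)$ satisfy $\det Dw=1$ a.e.\ and $w(x)=\lambda x$ on $\partial\B$. Then there are constants $\alpha_i$ with $\sum\alpha_i=V$ such that
\begin{equation}\label{eq:area}
 A_i(w,r)=\alpha_i+\pi r^2\qquad\text{for a.e.\ }r\in(\delta,\rho).
\end{equation}
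Moreover, for $\delta<s\le\rho$,
\begin{equation}\label{eq:lower}
 \int_{\B_\delta\setminus\B_s}\frac{|Dw|^2}{2}\dd x\ge V\log\frac s\delta+\sum_{i=1}^n\int_\delta^sQ_i(w,r)\frac{\mathrm dr}{r}.
\end{equation}
\end{lem}

\begin{proof}
On a smooth bounded domain $U$, Green's formula $\int_U\det Dw=\frac12\int_{\partial U}w\wedge\partial_\tau w$ extends by density to maps in $H^1(U)$ whose trace is in $H^1(\partial U)$. On annuli around $a_i$ it gives \eqref{eq:area}. On $U=\B_r$ it reads $\pi R_0^2-n\pi r^2=\lambda^2\pi R_0^2-\sum_iA_i(w,r)$, so that $\sum\alpha_i=V$. Finally, $|Dw|\ge|\partial_\theta w|/r$, so the left side of \eqref{eq:lower} is at least $\sum_i\int_\delta^s(A_i+Q_i)\,\mathrm dr/r$, and $\sum_iA_i\ge V$.
\end{proof}

\begin{proposition}\label{pr:compact}
Let $u_\eps\in\mathcal D_\eps$ satisfy $\liminf|K_i(u_\eps)|>0$ for every $i$, and
\begin{equation}\label{eq:regime}
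 \int_{\B_\eps}\frac{|Du_\eps|^2}{2}\dd x\le C+V|\log\eps|.
\end{equation}
Then, along a subsequence, the limits $v_i:=\lim|K_i(u_\eps)|$ exist and there is a map $u\in\bigcap_{1\le p<2}W^{1,p}(\B,\R^2)\cap H^1_\loc(\B_0,\R^2)$ such that
\begin{enumerate}[(a)]
 \item $u_\eps\weakc u$ in $H^1_\loc(\B_0,\R^2)$;
 \item $\Det Du_\eps\weakcs\Det Du$ locally in $\B_0$, as measures;
 \item $\Det Du=\mathcal L^2+\sum_iv_i\delta_{a_i}$ in $\B$;
 \item each $K_i(u)$ is a disk of area $v_i$;
 \item $|K_i(u_\eps)\triangle K_i(u)|\to0$ for every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the limit map.} Subtracting the lower bound \eqref{eq:lower} on $\B_\eps\setminus\B_\delta$ from \eqref{eq:regime}, we get
\begin{equation}\label{eq:away}
 \int_{\B_\delta}\frac{|Du_\eps|^2}{2}\dd x\le C+V|\log\delta|\qquad\text{for }\eps<\delta\le\rho.
\end{equation}
By the boundary condition and Poincar\'e's inequality, a subsequence converges weakly in every $H^1(\B_\delta)$ to a map $u$. This gives (a), and $u$ inherits the boundary values and the bound \eqref{eq:away}. By the equicontinuity in Proposition \ref{pr:VG}, the convergence is locally uniform in $\B_0$. We may thus pass to the limit in the identity $\Det Du_\eps=\mathcal L^2$. It follows that $\Det Du=\mathcal L^2$ in $\B_0$, which proves (b) and shows that $\det Du=1$ a.e.

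Let $p<2$. By \eqref{eq:away} and H\"older's inequality, the integral of $|Du|^p$ over $\{2^{-k-1}<|x-a_i|<2^{-k}\}$ is $O(k^{p/2}2^{-(2-p)k})$. Hence $Du\in L^p$, and $u\in W^{1,p}(\B,\R^2)$ because points are removable for Sobolev functions in the plane.

\medskip
\emph{Step 2: the cavities converge.} First, the inclusions \eqref{eq:nested} pass to $u$. Indeed, if $y\in T_i(u,s)$ and $s<r$, a fixed neighbourhood of $y$ lies in $T_i(u_\eps,s)\subset T_i(u_\eps,r)$ for all small $\eps$, and uniform convergence gives $y\in T_i(u,r)$.

Now let $w$ be either $u_\eps$ or $u$, with $\eps=0$ in the second case, and fix $r\le\rho$. If a point of $T_i(w,r)$ is not in the image of the annulus $\{\eps<|x-a_i|\le r\}$, its winding number is the same for all smaller radii, so it belongs to $K_i(w)$. By Proposition \ref{pr:VG},
\[
 |T_i(w,r)\setminus K_i(w)|\le\pi r^2.
\]
The sets $T_i(u_\eps,r)$ are uniformly bounded, and their indicator functions converge to that of $T_i(u,r)$ outside the null set $u(\partial B_r(a_i))$. Therefore
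\[
 \limsup_{\eps\to0}|K_i(u_\eps)\triangle K_i(u)|\le2\pi r^2.
\]
Letting $r\to0$ proves (e). In particular $v_i$ exists, and $|K_i(u)|=v_i>0$.

\medskip
\emph{Step 3: the limit cavities are round.} Apply Lemma \ref{le:lower} to $u$; the constants $\alpha_i$ do not depend on $\delta$. Comparing \eqref{eq:lower}, for $s=\rho$, with \eqref{eq:away} and letting $\delta\to0$, we find
\[
 \int_0^\rho Q_i(u,r)\frac{\mathrm dr}{r}<\infty.
\]
So there are radii $r_k\to0$ at which \eqref{eq:area} holds and $Q_i(u,r_k)\to0$. By Lemma \ref{le:Hurwitz}, the curves $u(a_i+r_ke^{\ii\theta})$ are uniformly within $o(1)$ of circles $p_k+q_ke^{\ii\theta}$ with $\pi|q_k|^2\to\alpha_i$. Write $\alpha_i=\pi\ell^2$ with $\ell\ge0$. The linear homotopy from each curve to its circle shows that
\[
 \{|y-p_k|<\ell-o(1)\}\subset T_i(u,r_k)\subset\{|y-p_k|\le\ell+o(1)\}.
\]
The sets $T_i(u,r_k)$ all contain $K_i(u)\neq\emptyset$, so a subsequence of $(p_k)$ converges to some $p$. With \eqref{eq:nested} we obtain
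\[
 B_\ell(p)\subset K_i(u)\subset\overline B_\ell(p).
\]
This proves (d) and shows that $\alpha_i=v_i$.

\medskip
\emph{Step 4: the Jacobian at the sites.} Let $\chi_i=\chi(|x-a_i|)\in C_c^\infty(B_\rho(a_i))$ equal $1$ near $a_i$. In polar coordinates about $a_i$ one has $u\cdot(\cof Du)e^{\ii\theta}=r^{-1}u\wedge\partial_\theta u$. Hence, by \eqref{eq:area},
\[
 \langle\Det Du,\chi_i\rangle=-\int_0^\rho\chi'(r)\,(v_i+\pi r^2)\dd r=v_i+\int_\B\chi_i\dd x.
\]
Since $\Det Du=\mathcal L^2$ in $\B_0$, identity (c) holds on all test functions that are constant near each site. Any test function is a uniform limit of such functions, with gradients that stay bounded and converge a.e. By Step 1 and the Sobolev embedding, $|u||Du|\in L^1(\B)$. So (c) follows by dominated convergence.
\end{proof}

\subsection{Prescribed final areas}

\begin{mainthm}\label{th:main}
Let $\big((a_i)_{i=1}^n,(v_i)_{i=1}^n\big)$ be attainable, with $\sum v_i=(\lambda^2-1)\pi R_0^2$. Suppose that $u_\eps$ minimizes $\int_{\B_\eps}|Dw|^2\dd x$ among the maps $w\in\mathcal D_\eps$ with $|K_i(w)|=v_i+\pi\eps^2$ for all $i$. Then there are a subsequence and a map $u\in\bigcap_{1\le p<2}W^{1,p}(\B,\R^2)\cap H^1_\loc(\B_0,\R^2)$ for which (a)--(e) hold.
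\end{mainthm}

\begin{proof}
For small $\eps$, the restriction to $\B_\eps$ of the map of Theorem \ref{th:round} is a competitor. So \eqref{eq:upper} implies \eqref{eq:regime}. Since $|K_i(u_\eps)|\to v_i>0$, Proposition \ref{pr:compact} applies.
\end{proof}

\subsection{Lower bound for the coalescence load}

In the last theorem the areas of the cavities are only bounded from below.

\begin{mainthm}\label{th:load}
Let $\overline B_{d_1}(a_1),\dots,\overline B_{d_n}(a_n)\subset\B$ be disjoint, with packing density $\sigma:=\sum d_i^2/R_0^2$. Suppose that $0<\upsilon_i<\pi d_i^2/(1-\sigma)$ for every $i$, and set
\[
 \lambda_0:=\Big(1+\sigma\max_i\frac{\upsilon_i}{\pi d_i^2}\Big)^{1/2}.
\]
Then $1<\lambda_0<(1-\sigma)^{-1/2}$. Let
\[
 \lambda_0\le\lambda\le(1-\sigma)^{-1/2},
\]
and suppose that $u_\eps$ minimizes $\int_{\B_\eps}|Dw|^2\dd x$ among the maps $w\in\mathcal D_\eps$ with $|K_i(w)|\ge\upsilon_i+\pi\eps^2$ for all $i$. Then the conclusions of Theorem \ref{th:main} hold, with limiting areas $v_i\ge\upsilon_i$. In particular, along a subsequence, every cavity converges to a disk.
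\end{mainthm}

\begin{proof}
The hypothesis on the $\upsilon_i$ gives $1<\lambda_0^2<1+\frac{\sigma}{1-\sigma}=\frac1{1-\sigma}$. By Lemma \ref{le:example}, the configuration with areas $(\lambda^2-1)\pi d_i^2/\sigma$ is attainable. These areas add up to $V$, and the $i$-th one is at least $\upsilon_i$ because $\lambda\ge\lambda_0$. For small $\eps$, Theorem \ref{th:round} therefore supplies a competitor, and \eqref{eq:regime} follows. Since $|K_i(u_\eps)|\ge\upsilon_i>0$, Proposition \ref{pr:compact} applies.
\end{proof}

\end{document}
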